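# Kähler differentials and independent defect in arbitrary degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cutkosky, Kuhlmann and Rzepka computed the Kähler differentials and the trace of a Galois defect extension of prime degree, and used them to characterize independent defect. We extend this to finite separable extensions of any degree and rank. The defect has a canonical independent part, which is multiplicative in towers. This yields an intrinsic criterion for the vanishing of the differentials. For immediate extensions we compute the trace ideal and a filtration of the differentials, and we prove Hilbert's different formula whenever the differentials are uniserial. In rank one we determine exactly when the prime-degree formulas persist, and how many generators the valuation ring needs locally.

## 1. Introduction

For a valued field $(F,v)$ we write $O_F$, $M_F$, $vF$, $Fv$ for the valuation ring, maximal ideal, value group and residue field. For an extension $L|K$ put $\Omega=\Omega(L|K)=\Omega_{O_L|O_K}$.

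### Known results

Let $L|K$ be a Galois defect extension of degree $p=\operatorname{char}Kv$, with generator $\sigma$ of its Galois group. Its ramification ideal is $I=(\sigma b/b-1: b\in L^\times)$. The defect is *independent* if $vI=\{\gamma>H\}$ for a proper convex subgroup $H$ such that $vL/H$ has no least positive element, and *dependent* otherwise [Ku, KR]. Assuming $\zeta_p\in K$ in characteristic $0$, Cutkosky, Kuhlmann and Rzepka [CKR, Theorems 1.2, 1.5] prove
$$\Omega\cong I/I^p,\qquad \operatorname{Tr}(O_L)=\operatorname{Tr}(M_L)=(I\cap K)^{p-1}.\tag{1}$$
They deduce that independence is equivalent to $I^p=I$, to $\Omega=0$, and to a condition on the trace [CKR, Theorem 1.4]. See also Thatte [Th].

Beyond prime degree, the best results I know are these.

* Cutkosky and Kuhlmann [CK] decide whether $\Omega=0$ for a finite Galois extension by examining the steps of a tower of prime-degree extensions.
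* Novacoski and Spivakovsky [NS2] present $\Omega$ by generators and relations when $vL=vK$, under hypotheses on key polynomials. They obtain a sufficient condition for $\Omega=0$ and a partial converse.
* An immediate extension is *pure* if $O_L$ is a nested union of rings $O_K[a(x-c)]$, with $x$ fixed and $a,c\in K$. In that case $\Omega$ is a quotient of two fractional ideals [CKR, Theorem 1.1], [NS1]. Novacoski [No] proves that for pure immediate extensions the trace ideal is generated by the differents of primitive elements, and in the Galois case is the product of the ramification ideals.
* In rank one, Gabber and Ramero [GR, §6.3] compare $\Omega$ with the different in the sense of almost mathematics. Maex [Ma] computes the cotangent complex from Mac Lane–Vaquié chains.

### Notation

Throughout, $(K,v)$ is henselian, $v$ is nontrivial, $p=\operatorname{char}Kv$, and $L|K$ is separable of degree $n$ and defect $d$. Section 2 explains the reduction to henselian fields.

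Let $V$, $\mathfrak m$, $\Gamma$ be the valuation ring, maximal ideal and value group of the algebraic closure $\bar K$. For a proper convex subgroup $H\subset\Gamma$ put $P_H=\{a\in V:va>H\}$. Call $H$ *strongly convex* if $(vK+H)/H$ has no least positive element. This property is unchanged by finite extensions of $K$.

Let $X=X(L|K)$ be the set of $K$-embeddings $L\to\bar K$, with $1\in X$ the inclusion. Put
$$J(\sigma,\tau)=(\sigma b-\tau b: b\in O_L)V,\qquad J_\sigma=J(\sigma,1).$$
For a nonzero ideal $P$ of $V$ put
$$\mu_P=\frac{\#\{\sigma\in X:J_\sigma\subseteq P\}}{\#\{\sigma\in X:J_\sigma\subsetneq P\}}.$$
We will see that this is an integer. If $p>0$ and $p\in P_H$, let $d_H$ be the $p$-part of $\mu_{P_H}$. Define the **independent defect** by $d_{\rm ind}=\prod_H d_H$. If $p=0$, put $d_{\rm ind}=1$.

We also split the ramification index along the convex subgroups:
$$e_H=(vL+H:vK+H),\qquad \epsilon_H=e_H\big/\max_{H'\supsetneq H}e_{H'}\quad(H\ne\Gamma).$$

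For a prime $\ell$, an *$\ell$-tower* for $L|K$ is a chain $K_0\subset\dots\subset K_m$ of Galois extensions of degree $\ell$ such that $K_0|K$ and $K_m|L$ are finite separable of degree prime to $\ell$. One always exists. In a Galois closure, take an $\ell$-Sylow subgroup of the group fixing $L$, an $\ell$-Sylow subgroup of the whole group containing it, and a subnormal series between them.

### New results

**Theorem 1.** Let $p>0$. Each $d_H$ is multiplicative in towers, and $d_{\rm ind}$ divides $d$. In every $p$-tower for $L|K$, exactly $\log_p d_H$ steps have independent defect with convex subgroup $H$, and exactly $\log_p(d/d_{\rm ind})$ steps have dependent defect.

**Theorem 2.** For every finite separable extension $L|K$ the following are equivalent.

1. $\Omega=0$.
2. $J_\sigma^2=J_\sigma$ for all $\sigma\in X$.
3. $Lv|Kv$ is separable, $d=d_{\rm ind}$, and every $H$ with $\epsilon_H>1$ is strongly convex and satisfies $\epsilon_H\notin P_H$.

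The extensions in (1) are immediate. For general immediate extensions put $\mathcal T=\operatorname{Tr}_{L|K}(O_L)O_L$ and $T=\mathcal TV$. The Dedekind different is $\mathcal D=O_L:(O_L:\mathcal T)$ by [CKR, Theorem 5.4].

**Theorem 3.** Let $L|K$ be immediate of degree $p^m>1$. Let $I_1,\dots,I_m$ be the ramification ideals, extended to $V$, of the steps of any $p$-tower.

1. $V\otimes\Omega$ has a filtration with successive quotients $I_1/I_1^p,\dots,I_m/I_m^p$.
2. $T=(I_1\cdots I_m)^{p-1}$ and $\operatorname{Tr}(M_L)=\operatorname{Tr}(O_L)$.
3. $\prod_{\sigma\ne1}J_\sigma\subseteq T\subseteq\bigcap_{\sigma\ne1}J_\sigma$. The product is generated by the differents $\prod_{\sigma\ne1}(b-\sigma b)$ of the primitive elements $b\in O_L$.
4. The following are equivalent:
   * (a) $d_{\rm ind}=n$, that is, all steps of the tower have independent defect;
   * (b) each $J_\sigma$ with $\sigma\ne1$ equals $P_H$ for some strongly convex $H$;
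   * (c) $J_\sigma^p=J_\sigma$ for all $\sigma$;
   * (d) $\Omega=0$;
   * (e) for each field $F$ with $K\subsetneq F\subseteq L$ there is a strongly convex $H$ with $\operatorname{Tr}_{F|K}(M_F)=P_H\cap K$.

   In rank one it suffices to take $F=L$ in (e). In rank two it does not.

A module is *uniserial* if its submodules form a chain.

**Theorem 4.** In the situation of Theorem 3, suppose that $\Omega$ is uniserial.

1. Hilbert's formula holds: $T=\prod_{\sigma\ne1}J_\sigma$.
2. If $0\ne\Omega\cong U/U'$ with $O_L$-modules $U'\subset U\subseteq L$, then $U'V=U\prod_j I_j^{p-1}$, where $j$ runs over the dependent steps. If $L|K$ is Galois, one can take $U=J_\sigma\cap O_L$ for any non-idempotent $J_\sigma$.

A uniserial $\Omega$ has the form $U/U'$ whenever $v$ has finite rank. If $\operatorname{char}K=p$ and $[K:K^p]\le p$, then $\Omega$ is always uniserial and of this form.

For a module $M$ over a valuation ring, let $w(M)$ be the supremum of the minimal numbers of generators of its finitely generated submodules. Let $g$ be the least $r$ such that every finite subset of $O_L$ lies in a subring $O_K[x_1,\dots,x_r]$ of $O_L$.

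**Theorem 5.** Let $v$ have rank one, and suppose $O_L$ is not a finite $O_K$-module (for instance, $d>1$). Then
$$g=\max\{w(\Omega),\ 1+\dim_{Lv}\Omega_{Lv|Kv}\}.$$

**Theorem 6.** Let $v$ have rank one and let $L\ne K$ be immediate. The following are equivalent.

* (i) $\Omega$ is uniserial.
* (ii) $T=\prod_{\sigma\neq1}J_\sigma$.
* (iii) $O_L$ is a directed union of rings $O_K[x]$.
* (iv) $\Omega\cong U/U\mathcal T$ for a nonzero ideal $U$ of $O_L$.
* (v) $\operatorname{ann}\Omega=\mathcal D$.

If these hold and $L|K$ is Galois, put $I_\sigma=J_\sigma\cap O_L$ and let $I$ be the smallest $I_\sigma$ with $\sigma\ne1$. Then
$$\Omega\cong I\Big/I\prod_{\sigma\ne1}I_\sigma .$$

For $n=p$ the last formula is $\Omega\cong I/I^p$. Theorems 3 and 4 contain the trace and product formulas of [No], since pure immediate extensions have uniserial $\Omega$. Section 8 shows that the uniserial class is strictly larger than the pure class, and that (i)–(v) can fail in every degree $p^m$ with $m\geq 2$. Theorems 5 and 6 are counterparts, in the presence of defect, of de Smit's work on discrete valuations with imperfect residue field [dS]. I prove these two only in rank one.

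## 2. Preliminaries

**Ideals.** We use the following standard facts. Torsion-free modules over a valuation ring are flat, and $V$ is faithfully flat over $O_L$. The nonzero idempotent ideals of $V$ are $V$ and the nonzero primes $P_H$, and no $P_H$ is principal. The nonzero proper idempotent ideals of $O_L$ are the $P_H\cap O_L$ with $H$ strongly convex, and such an ideal generates $P_H$. A finite product of idempotent ideals equals the smallest factor.

**The invariant $w$.** A finitely generated submodule of an $r$-generated module over a valuation ring is $r$-generated. So $w(M)\le r$ if and only if every finite subset of $M$ lies in an $r$-generated submodule. Hence $w$ does not increase on quotients, is subadditive in short exact sequences, and is unchanged by $V\otimes-$. Also $w(M)\le1$ if and only if $M$ is uniserial.

**The ring $R$.** The absolute Galois group $G_K$ acts transitively on $X$ and preserves $v$. Therefore $J(\gamma\sigma,\gamma\tau)=J(\sigma,\tau)$ for $\gamma\in G_K$. Clearly $J(\sigma,\rho)\subseteq J(\sigma,\tau)+J(\tau,\rho)$.

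The ring $R=R(L|K)=V\otimes_{O_K}O_L$ is torsion-free over $V$, so it embeds in $\bar K\otimes_KL=\bar K^X$. We view it as the $V$-span of the functions $\sigma\mapsto\sigma b$, $b\in O_L$. Put $\mathfrak a_\sigma=\{f\in R:f(\sigma)=0\}$. This ideal is spanned by the functions $b-\sigma b$, and
$$\{f(\tau):f\in\mathfrak a_\sigma\}=J(\sigma,\tau),\qquad \mathfrak a_\sigma/\mathfrak a_\sigma^2\cong V\otimes_{\sigma,O_L}\Omega,\tag{2}$$
where $b-\sigma b$ corresponds to $db$. Moreover $T=\{\sum_\sigma f(\sigma):f\in R\}$. Define the Noether different
$$N=\{f(1): f\in R,\ f(\sigma)=0\text{ for all }\sigma\ne1\}.$$
Then (2) and the description of $T$ give
$$\prod_{\sigma\ne1}J_\sigma\subseteq N\subseteq\bigcap_{\sigma\ne1}J_\sigma,\qquad N\subseteq T.\tag{3}$$

**Non-henselian fields.** Henselization is faithfully flat and ind-étale, so $\Omega(L^h|K^h)=O_{L^h}\otimes\Omega(L|K)$. Thus Theorem 2 decides the vanishing of $\Omega$ over every valued field. If $v$ extends uniquely to $L$, as in [CKR], then $O_{L^h}=O_{K^h}\otimes_{O_K}O_L$. In that case henselization changes none of $R$, $J_\sigma$, $T$ and $V\otimes\Omega$.

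## 3. Proof of Theorem 1

The first lemma adapts an argument of Tate [Se, IV §1] to rings that need not be monogenic.

**Lemma 3.1.** Let $K\subseteq F\subseteq L$, $\sigma\in X(L|K)$ and $\rho\in X(F|K)$. Let $Y$ be the set of extensions of $\rho$ to $L$, and let $J_F=J(\sigma|_F,\rho)$ be formed with $O_F$. Then
$$\prod_{\tau\in Y}J(\sigma,\tau)\subseteq J_F\subseteq\bigcap_{\tau\in Y}J(\sigma,\tau).$$

*Proof.* The second inclusion is clear. For the first, choose $b_\tau\in O_L$ and an indeterminate $t_\tau$ for each $\tau\in Y$. The norm $\Phi=\operatorname{Nm}_{L|F}(Z-\sum t_\tau b_\tau)$ has coefficients in $O_F$, so $\rho\Phi\equiv\sigma\Phi \bmod J_F$. Substitute the root $Z=\sum t_\tau\sigma b_\tau$ of $\sigma\Phi$. It follows that all coefficients of
$$\prod_{\tau'\in Y}\ \sum_{\tau\in Y}t_\tau(\sigma b_\tau-\tau'b_\tau)$$
lie in $J_F$. By Gauss's lemma, $J_F$ contains the product of the contents of the factors. In particular it contains $\prod_\tau(\sigma b_\tau-\tau b_\tau)$. ∎

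Call a positive integer invariant $\varphi$ of finite separable extensions *degree-like* if it divides the degree and is multiplicative in towers. For such $\varphi$ and any $\ell$-tower,
$$\text{the $\ell$-part of }\varphi(L|K)\ =\ \prod_j\varphi(K_j|K_{j-1}).\tag{4}$$
The defect and the inseparability degree of the residue extension are degree-like. So is $\epsilon_H$: each $e_H$ is degree-like, $e_{H'}$ divides $e_H$ for $H'\supseteq H$, and the maximum defining $\epsilon_H$ is attained at all sufficiently small $H'\supsetneq H$.

**Lemma 3.2.** Each $\mu_P$ is an integer, and $\mu_P>1$ exactly when $P$ is one of the $J_\sigma$. The product of the $\mu_P$ over all nonzero ideals is $n$. If $P$ is idempotent, then $\mu_P$ is degree-like.

*Proof.* The conditions $J(\sigma,\tau)\subseteq P$ and $J(\sigma,\tau)\subsetneq P$ define $G_K$-invariant equivalence relations on $X$, the second finer than the first. By transitivity, all classes of either relation have the same size. So $\mu_P$ is an integer. The next claim is clear, and the product telescopes along the chain of the $J_\sigma$.

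Let $P$ be idempotent. In Lemma 3.1 let $J$ be the smallest of the $J(\sigma,\tau)$, $\tau\in Y$. Then $J^{[L:F]}\subseteq J_F\subseteq J$. As $P$ is radical, $J_F\subseteq P$ if and only if $J\subseteq P$. As $P$ is idempotent, $J_F\supseteq P$ if and only if $J\supseteq P$. Equivalently, $J_F\subsetneq P$ if and only if $J\subsetneq P$.

So for either relation, restriction maps the class $C$ of $1$ in $X(L|K)$ onto the class of $1$ in $X(F|K)$. The fibre through $\gamma\cdot1\in C$ is $\gamma(C\cap X(L|F))$, and $C\cap X(L|F)$ is the class of $1$ for $L|F$. Hence both the numerator and the denominator of $\mu_P$ are multiplicative. ∎

In particular, if $n$ is prime, all $J_\sigma$ with $\sigma\neq1$ equal one ideal $J$.

**Lemma 3.3** (compare [CK]). Let $L|K$ be Galois of prime degree $\ell$. One of the following holds.

* (a) $[Lv:Kv]=\ell$. Then $J$ is principal, and $J=V$ if and only if $Lv|Kv$ is separable.
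* (b) $(vL:vK)=\ell$. Then exactly one $H$ has $\epsilon_H>1$. The ideal $J$ is idempotent if and only if this $H$ is strongly convex and $\ell\notin P_H$. In that case $J=P_H$.
* (c) $d=\ell=p$. Then $J$ is the extended ramification ideal and $p\in J$. It is idempotent if and only if the defect is independent. In that case $J=P_H$ for the associated subgroup $H$.

*Proof.* By Ostrowski's lemma the cases are exhaustive. Let $\sigma$ generate the Galois group, and let $I=(\sigma b/b-1:b\in L^\times)\subseteq O_L$. Choose $b\ne0$ of trace zero. Then $0=\sum_k\sigma^kb/b\equiv\ell\bmod I$, so $\ell\in I$.

(a) We have $O_L=O_K[x]$ for a lift $x$ of a generator of $Lv$. So $J=(\sigma x-x)V$, and the claim follows.

(b) Let $H$ be the largest convex subgroup with $H\cap vL\subseteq vK$. Then $e_{H'}=\ell$ exactly when $H'\subseteq H$, which proves the first claim.

Let $M$ be the ideal of $O_L$ generated by the $y\in O_L$ with $vy\notin vK$. Clearly $M\subseteq P_H$. Conversely, let $\gamma\in vL$ with $\gamma>H$. The set $[0,\gamma]\cap vL$ generates a convex subgroup of $vL$ larger than $H\cap vL$, so it is not contained in $vK$. Hence $M=P_H\cap O_L$.

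Take any $x$ with $vx\notin vK$, and put $u=\sigma x/x$. For $b=\sum_{i<\ell}c_ix^i$ with $c_i\in K$ we have $vb=\min v(c_ix^i)$ and $\sigma b-b=\sum c_ix^i(u^i-1)$. So $I=(u-1)$ for every such $x$. Every element of $O_L$ is a sum of an element of $O_K$ and elements $y\in O_L$ with $vy\notin vK$. Therefore $J=IMV$.

If $\ell\notin P_H$, then $v(u-1)\in H$, since $\ell\in I$. So $IM=M$, which is idempotent exactly when $H$ is strongly convex.

If $\ell\in P_H$, then $O_L/M$ is a domain of characteristic $\ell$ on which $\sigma$ acts trivially. From $1=\operatorname{Nm}(u)\equiv u^\ell \bmod M$ we get $u-1\in M$. Then $(u-1)^2$ lies in $IM$ but not in $(IM)^2$.

(c) Every element of $L^\times$ is a unit times an element of $K$, so $J=IV$. This ideal is proper because $Lv=Kv$. The rest is the description of idempotent ideals in Section 2. ∎

*Proof of Theorem 1.* By Lemma 3.2, $d_H$ is degree-like. By Lemma 3.3, a Galois extension of degree $p$ has $d_H=p$ exactly when it has independent defect with subgroup $H$. Every subgroup associated with an independent defect satisfies $p\in P_H$. Now apply (4) to $d_H$ and to $d$. ∎

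## 4. Proof of Theorem 2

(1)⇒(2). By formula (2), $\mathfrak a_1=\mathfrak a_1^2$. Evaluating at $\sigma$ gives $J_\sigma=J_\sigma^2$.

(2)⇒(1). By transitivity, all $J(\sigma,\tau)$ are idempotent. Write $X=\{\sigma_1=1,\sigma_2,\dots,\sigma_n\}$. Suppose $f\in R$ vanishes at $\sigma_1,\dots,\sigma_k$, where $1\le k<n$, and put $\tau=\sigma_{k+1}$. Then
$$f(\tau)\in\bigcap_{i\le k}J(\sigma_i,\tau)=J(\sigma_1,\tau)\prod_{i\le k}J(\sigma_i,\tau).$$
So $f(\tau)=h(\tau)$ for some $h\in\mathfrak a_1\prod_{i\le k}\mathfrak a_{\sigma_i}\subseteq\mathfrak a_1^2$. The function $f-h$ vanishes at $\sigma_1,\dots,\sigma_{k+1}$. Repeating this step shows that every $f\in\mathfrak a_1$ lies in $\mathfrak a_1^2$. Hence $V\otimes\Omega=0$, and so $\Omega=0$.

(2)⇔(3). Condition 2 says that the degree-like invariant $n/\prod_{P\text{ idempotent}}\mu_P$ equals $1$. Condition 3 says that the following degree-like invariants equal $1$:

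* the inseparability degree of $Lv|Kv$;
* $d/d_{\rm ind}$;
* $\epsilon_H$, for each $H$ that is not strongly convex;
* if $p>0$, the $p$-part of $\epsilon_H$, for each $H$ with $p\in P_H$.

Fix an $\ell$-tower for each prime $\ell$. By formula (4), each of the two conditions holds for $L|K$ if and only if it holds for all steps of these towers. For those steps the conditions are equivalent by Lemma 3.3. ∎

## 5. Proof of Theorem 3

For an immediate extension, $M_L=M_KO_L$ and $O_L=O_K+M_KO_L$. Hence
$$\Omega=M_K\Omega,\qquad J_\sigma=M_KJ_\sigma.\tag{5}$$

**Lemma 5.1.** Let $L|K$ be immediate, let $K'|K$ be finite separable of degree prime to $p$, and put $L'=LK'$. Then $L'|K'$ is immediate of degree $n$, and $R(L'|K')=R(L|K)$.

*Proof.* The degrees are coprime, so $L'=L\otimes_KK'$. Both $K'|K$ and $L'|L$ are defectless, so $L'|K'$ has defect $n$.

Take a basis $(y_iz_j)$ of $K'|K$, where the $vy_i$ represent $vK'/vK$ and the $z_j$ lift a basis of $K'v|Kv$. Since $L|K$ is immediate, $v\sum c_{ij}y_iz_j=\min v(c_{ij}y_i)$ for all $c_{ij}\in L$. Each $c_{ij}$ is an element of $K$ times a unit of $O_L$. So $O_{K'}\otimes_{O_K}O_L\to O_{L'}$ is surjective. It is injective because its source is torsion-free. ∎

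In a $p$-tower for $L|K$ we have $K_m=LK_0$, by comparing degrees. For assertions about $R$, Lemma 5.1 therefore lets us assume that $K=K_0$ and $L=K_m$. It also lets us adjoin $\zeta_p$ in characteristic $0$, without changing the $I_j$. Then (1) applies to each step.

**Part 1.** We use the exact sequence of differentials in a tower (compare [GR, §6.3], [CK, §5]). Here is a proof of its left exactness in our case.

By [CKR, Theorem 3.4], $O_{K_j}$ is the union of a chain of rings $C=B[x]=B[Z]/(h)$, where $B=O_{K_{j-1}}$ and $h'(x)\ne0$. The module $\Omega_{C|O_K}$ is the quotient of $(C\otimes\Omega_{B|O_K})\oplus C\,dZ$ by one element, whose second component is $h'(x)\,dZ$. As $C$ is a domain, $C\otimes\Omega_{B|O_K}$ injects into $\Omega_{C|O_K}$. Passing to the union and tensoring with $V$ gives
$$0\to V\otimes\Omega(K_{j-1}|K)\to V\otimes\Omega(K_j|K)\to I_j/I_j^p\to0.$$

**Part 2.** Let $F$ be an intermediate field. Since $vF=vK$, we have $\operatorname{Tr}_{L|F}(O_L)=\mathfrak tO_F$ for an ideal $\mathfrak t$ of $O_K$. So $T(L|K)=T(L|F)\,T(F|K)$, and (1) gives $T=\prod I_j^{p-1}$.

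By (5), $\mathfrak mT=T$. So $\operatorname{Tr}(O_L)$ is not principal, and $\operatorname{Tr}(M_L)=M_K\operatorname{Tr}(O_L)=\operatorname{Tr}(O_L)$.

**Part 3.** Take functions supported at $1$ in $R(F|K)$ and in $R(L|F)$. Pull the first back to $X(L|K)$. Lift the second along the surjection $R(L|K)\to R(L|F)$. Their product is supported at $1$, so $N(L|K)\supseteq N(L|F)N(F|K)$. Applying (3) to the steps gives $N\supseteq\prod I_j^{p-1}=T$. Thus
$$N=T,\tag{6}$$
and the asserted inclusions follow from (3).

We now return to the original extension. Every different $\prod_{\sigma\ne1}(b-\sigma b)$ lies in $\prod_{\sigma\ne1} J_\sigma$. Conversely, take $0\ne a_\sigma\in J_\sigma$ for each $\sigma\ne1$. By (5), the values $v(\sigma b-b)$ have no least element. So the subgroup $\{b\in O_L:v(\sigma b-b)>va_\sigma\}$ has infinite index in $O_L$. A group is not a finite union of subgroups of infinite index [Ne]. Hence some $b$ lies in none of these subgroups. This $b$ is primitive, and its different divides $\prod a_\sigma$.

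**Part 4.** Theorems 1 and 2 give (a)⇔(c)⇔(d), and (b)⇒(c) is clear. All $J_\sigma$ are proper. By Lemma 3.2 and (4),
$$\text{every idempotent }J_\sigma\ (\sigma\neq1)\text{ is one of the }I_j.\tag{7}$$
With Lemma 3.3(c), this gives (c)⇒(b).

(a)⇒(e). By multiplicativity, $F|K$ satisfies (a), hence (b). By Part 3, $T(F|K)$ is the smallest of its nonzero $J_\sigma$. Now use Part 2.

(e)⇒(a). We use induction on $n$. By hypothesis and Part 2, $T=P_H$ for some $H$. If $J$ is the smallest nonzero $J_\sigma$, then $J^{n-1}\subseteq P_H\subseteq J$, so $J=P_H$.

The set $\{\sigma:J_\sigma\subseteq P_H\}$ is a class of a $G_K$-invariant equivalence relation. So it equals $X(L|F)$ for an intermediate field $F\ne L$. The extension $L|F$ satisfies (c), hence (a). The extension $F|K$ is trivial or satisfies (a) by induction. Multiplicativity gives (a) for $L|K$.

In rank one, $P_H=\mathfrak m$ and so $F=K$. Thus only the trace of $L|K$ was used. For rank two, see Example 8.2. ∎

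## 6. Proof of Theorem 4

**Lemma 6.1.** Let $\sigma\ne\tau$, $J=J(\sigma,\tau)$ and $E=(\mathfrak a_\sigma\cap\mathfrak a_\tau)/\mathfrak a_\sigma\mathfrak a_\tau$. Then $JE=0$. If $\Omega$ is uniserial and $J\ne J^2$, then $E=0$.

*Proof.* By (2), $\mathfrak a_\sigma+\mathfrak a_\tau=\mathfrak a_\sigma+JR=\mathfrak a_\tau+JR$. This ideal kills $E$, so $JE=0$.

Put $Q_\tau=\mathfrak a_\tau/\mathfrak a_\sigma\mathfrak a_\tau$. Evaluation at $\sigma$ gives an exact sequence of $V$-modules
$$0\to E\to Q_\tau\to J\to0.\tag{8}$$
Since $J$ is flat, $E\cap\mathfrak cQ_\tau=\mathfrak cE$ for every ideal $\mathfrak c$ of $V$. Furthermore
$$Q_\tau/JQ_\tau=\mathfrak a_\tau/\mathfrak a_\tau(\mathfrak a_\tau+JR)$$
is a quotient of $\mathfrak a_\tau/\mathfrak a_\tau^2$, so it is uniserial.

Choose $x\in Q_\tau$ with image in $J\setminus J^2$. All congruences below are modulo $JQ_\tau$. Elements of $E$ map to $0$ in $J/J^2$, while $x$ does not. So every element of $E$ is congruent to an element of $\mathfrak mx$.

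Let $e\in E$, say $e\equiv ax$. Then
$$e\in E\cap(aV+J)Q_\tau=(aV+J)E=aE.$$
Write $e=ae'$ with $e'\in E$, and $e'\equiv a'x$ with $a'\in\mathfrak m$. Then $e\equiv a'ax\equiv a'e$. As $1-a'$ is a unit, $e\in E\cap JQ_\tau=JE=0$. ∎

*Proof of Part 1.* Let $P$ be the smallest idempotent ideal among $V$ and the $J_\sigma$, $\sigma\ne1$. By Lemma 6.1, $P$ kills $E$ for all pairs $\sigma\neq\tau$. For nonempty $Y\subseteq X$ put $\mathfrak b_Y=\prod_{\tau\in Y}\mathfrak a_\tau$. We claim that
$$P\bigcap_{\tau\in Y}\mathfrak a_\tau\subseteq\mathfrak b_Y.\tag{9}$$
This is trivial if $\#Y=1$. Assume it for $Y$, and let $\sigma\notin Y$.

Multiplication gives a surjection $\bigotimes_{\tau\in Y}Q_\tau\to\mathfrak b_Y/\mathfrak a_\sigma\mathfrak b_Y$, with tensor products over $V$. Its composite with evaluation at $\sigma$ is
$$\bigotimes_{\tau\in Y}Q_\tau\longrightarrow\bigotimes_{\tau\in Y}J(\sigma,\tau)\longrightarrow V.$$
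The second map is injective by flatness. By (8), the kernel of the first is generated by tensors with a factor in one of the modules $E$, so $P$ kills it. Therefore $P(\mathfrak b_Y\cap\mathfrak a_\sigma)\subseteq\mathfrak a_\sigma\mathfrak b_Y$. As $P=P^2$, this proves (9) for $Y\cup\{\sigma\}$.

Take $Y=X\setminus\{1\}$ and evaluate at $1$. By (6), $PT=PN\subseteq\prod_{\sigma\ne1}J_\sigma$. If $P\ne V$, then $P$ is one of the $I_j$ by (7). So $PT=T$ in all cases, by Theorem 3(2). The reverse inclusion is Theorem 3(3). ∎

The next lemma is standard (compare [SL]).

**Lemma 6.2.** Let $U'\subsetneq U$ and $I'\subsetneq I$ be submodules of the fraction field of a valuation ring $O$. If $U/U'\cong I/I'$, then $U=qI$ and $U'=qI'$ for some $q\neq 0$.

*Proof.* Let the classes of $u\in U\setminus U'$ and $i\in I\setminus I'$ correspond. Comparing annihilators gives $u^{-1}U'=i^{-1}I'$. For $0\ne a\in O$, the class of $u$ is divisible by $a$ exactly when $a^{-1}\in u^{-1}U$, and likewise for $i$. Hence $u^{-1}U=i^{-1}I$. ∎

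*Proof of Part 2.* Theorem 3(1) gives a chain $U'V=U_0\subseteq\dots\subseteq U_m=UV$ with $U_j/U_{j-1}\cong I_j/I_j^p$. At an independent step, $U_{j-1}=U_j$. At a dependent step, Lemma 6.2 gives $U_{j-1}=U_jI_j^{p-1}$. This proves the formula.

In the Galois case put $I=J_\sigma\cap O_L$. The map $b\mapsto\sigma b-b$ is a derivation $O_L\to I/I^2$ whose image generates $I/I^2$. So $I/I^2$ is a quotient of $U$. If $I\ne I^2$, then $U=qI$ by Lemma 6.2, and we may rescale. ∎

*The last two assertions.* In finite rank, all $O_K$-submodules of $K$ are countably generated. Hence so are $O_L$ and $\Omega$. A nonzero uniserial $\Omega$ is then a union $\bigcup O_L\omega_k$ with $0\ne\omega_k=a_k\omega_{k+1}$. It is therefore a quotient of $U=\bigcup(a_1\cdots a_{k-1})^{-1}O_L$.

In characteristic $p$, the module $\Omega_{O_L|\mathbb F_p}$ is torsion-free [GR, Corollary 6.5.21]. Its rank is $\log_p[L:L^p]=\log_p[K:K^p]$, and $\Omega$ is a quotient of it. If this rank is at most $1$, it is isomorphic to a submodule of $L$. ∎

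## 7. Rank one

In this section $\Gamma\subseteq\mathbb R$. If $O_L$ is not finite over $O_K$, then $vK$ is dense in $\mathbb R$, because $L|K$ is separable.

### Proof of Theorem 5

Put $s=\dim\Omega_{Lv|Kv}$. Choose $u_1,\dots,u_s\in O_L$ such that the differentials of their residues form a basis of $\Omega_{Lv|Kv}$. Then $Lv$ is separable over the residue field of $O_K[u_1,\dots,u_s]$. Choose a primitive element for this residue extension, and lift its minimal polynomial to a monic $h\in O_K[u_1,\dots,u_s][Z]$. By Hensel's lemma, the primitive element lifts to a root $u_0\in O_L$ of $h$. With $A=O_K[u_0,\dots,u_s]$ we have $O_L=A+M_L$.

**Lower bound.** Clearly $g\ge w(\Omega)$. Suppose that $g\le s$. Then $O_L$ is a union of $s$-generated subalgebras $C\supseteq A$.

For such $C$, the space $Lv\otimes\Omega_{C|O_K}$ has dimension at most $s$ and maps onto $\Omega_{Lv|Kv}$. So it is spanned by $du_1,\dots,du_s$, and $\Omega_{C|A}=0$ by Nakayama's lemma. A finite unramified extension of local rings with the same residue field is trivial, so $C=A$. Then $O_L=A$ is finite, a contradiction.

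**Upper bound.** Put $r=\max\{w(\Omega),s+1\}$. Every finite subset of $O_L$ lies in $A+aO_L$ for some $0\ne a\in M_K$. It therefore suffices to prove the following.

> There is an integer $c$ such that for every $\eta\in K$ with $0<\varepsilon:=v\eta<1/3$, some $r$-generated subalgebra $S$ contains $A+\eta^cO_L$.

For $\sigma\ne\tau$ put $\iota(\sigma,\tau)=\inf vJ(\sigma,\tau)$. Put $\Delta=(n-1)(1+\max\iota)$. Choose an integer $q\ge1$ such that $q\,\iota(\sigma,\tau)\ge\Delta$ whenever $\iota(\sigma,\tau)>0$. We show that $c=3n^2+q^2$ works.

*Step 1: almost generating $\Omega$.* Choose a $K$-basis $y_1,\dots,y_n\in O_L$ of $L$ whose discriminant has value within $2\varepsilon$ of the infimum over all such bases. Replacing $y_i$ by an element $\sum c_jy_j\in O_L$ multiplies the discriminant by $c_i^2$, so $vc_i\ge-\varepsilon$. Thus $\eta O_L\subseteq\sum O_Ky_i$, and $\eta\Omega$ lies in a finitely generated submodule of $\Omega$.

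The module $\Omega$ is generated by $du_1,\dots,du_s$ and the $dy$ with $y\in u_0+M_L$. So $\eta\Omega$ lies in a submodule $\Omega_0$ generated by $du_0,\dots,du_s$ and finitely many such $dy$. The space $\Omega_0/M_L\Omega_0$ has dimension at most $r$. The elements $du_1,\dots,du_s$ are independent in it, because they are independent in $\Omega_{Lv|Kv}$. Hence
$$\Omega_0=\sum_{i=1}^rO_L\,dx_i,\qquad x_i=u_i\ (i\le s),\quad x_i\in u_0+M_L\ (i>s).\tag{10}$$

*Step 2: separating the conjugates.* For each $\tau\ne1$ choose $b_\tau\in O_L$ with $v(\tau b_\tau-b_\tau)<\iota(\tau,1)+\varepsilon/2$. By density, choose $t_\tau\in K$ with $0<vt_\tau<\varepsilon/2$ such that, for each $\sigma$, the nonzero elements $t_\tau(\sigma b_\tau-b_\tau)$ have distinct values. Then $z=\sum t_\tau b_\tau$ satisfies $v(\sigma z-z)<\iota(\sigma,1)+\varepsilon$ for all $\sigma\ne1$.

Choose $t\in K$ with $\varepsilon<vt<2\varepsilon$ and $vt+v(\sigma z-z)\ne v(\sigma x_r-x_r)$ for all $\sigma\ne1$. Replace $x_r$ by $x=x_r+tz$. Since $t\,dz\in M_L\Omega_0$ and $r>s$, (10) still holds. By transitivity of $G_K$,
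$$v(\sigma x-\tau x)<\iota(\sigma,\tau)+3\varepsilon\qquad(\sigma\ne\tau).\tag{11}$$
Put $S=O_K[x_1,\dots,x_r]$ and $S_V=V\otimes S\subseteq R$. The ring $S$ is henselian local, and the residue of $x$ is a simple root of the reduction of $h$. So $u_0\in S$, and $A\subseteq S$.

*Step 3: interpolation.* The function $\prod_{\tau\ne\sigma}(x-\tau x)\in S_V$ is supported at $\sigma$. By (11), its value there has valuation at most $\Delta$. Hence
$$S_V\text{ contains every }f:X\to V\text{ with }vf(\sigma)\ge\Delta\text{ for all }\sigma.\tag{12}$$

Let $Y$ be a class of the equivalence relation "$\sigma=\tau$ or $\iota(\sigma,\tau)>0$", and let $1_Y$ be its indicator function. Put $F_1=\prod_{\sigma\in Y}(Z-\sigma x)$ and $F_2=\prod_{\tau\notin Y}(Z-\tau x)$. Their resultant $\rho$ can be written $G_1F_1+G_2F_2$ with $G_i\in V[Z]$, and $v\rho\le3n^2\varepsilon$ by (11). Since $(G_2F_2)(x)=\rho1_Y$, we get $\eta^{3n^2}1_Y\in S_V$.

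Fix $\sigma\in Y$, and put $\mathfrak a=\mathfrak a_\sigma$. By (2) and (10), $\eta\mathfrak a\subseteq(\mathfrak a\cap S_V)+\mathfrak a^2$. Taking powers gives $\eta^k\mathfrak a^k\subseteq S_V+\mathfrak a^{k+1}$ for all $k\geq 1$. Starting from $R=V+\mathfrak a$, we obtain $\eta^{q^2}R\subseteq S_V+\mathfrak a^q$.

By (12) and the choice of $q$, we have $1_Y\mathfrak a^q\subseteq S_V$. Therefore $\eta^c1_YR\subseteq S_V$. Summing over $Y$ gives $\eta^cR\subseteq S_V$. Faithful flatness gives $\eta^cO_L\subseteq S$. ∎

### Proof of Theorem 6

Put $\theta=\inf vT$. As $\mathcal T$ is not principal, $\mathcal T=\{b\in L: vb>\theta\}$ and $\mathcal D=\{b\in L: vb\ge\theta\}$.

(i)⇒(ii) is Theorem 4(1), and (iii)⇒(i) follows from $w(\Omega)\le g$.

(ii)⇒(iii). Let $0\ne a\in M_K$. By Theorem 3(3), some primitive $z\in O_L$ has different $\delta$ with $v\delta<\theta+va$. Then $a/\delta$ is a unit times an element of $K$ of value greater than $-\theta$. So $\operatorname{Tr}((a/\delta)O_L)\subseteq O_K$. By Euler's formula [Se, III §6], the trace dual of $O_K[z]$ is $\delta^{-1}O_K[z]$. Hence $aO_L\subseteq O_K[z]$. Every finite subset of $O_L$ lies in some $O_K+aO_L$, so (iii) follows.

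(i)⇒(iv). If $\Omega=0$, then all nonzero $J_\sigma$ equal $\mathfrak m$ and $\mathcal T=M_L$, so $U=M_L$ works. Otherwise apply Theorem 4(2). There is at least one dependent step, independent steps have ideal $\mathfrak m$, and $\mathfrak mI_j=I_j$ for all $j$. So the product over the dependent steps equals $T$, and $U'=U\mathcal T$. In particular $U\neq L$, so $U$ can be rescaled to an ideal.

In the Galois case with $\Omega\ne0$, the smallest nonzero $J_\sigma$ is properly contained in $\mathfrak m$, so it is not idempotent. Theorem 4(2) and (ii) then give the final formula.

(iv)⇒(v). If $\Omega=0$, then $\theta=0$ and both sides are $O_L$. Otherwise $U$ is not principal, by (5). So $U=\{vb>\beta\}$ for some $\beta$, and $U\mathcal T=\{vb>\beta+\theta\}$. The annihilator of the quotient is $\{vb\ge\theta\}$.

(v)⇒(i). Northcott and Reufel [NR] construct a function $\lambda$ from $V$-modules to $[0,\infty]$ that is additive in short exact sequences and satisfies $\lambda(V/I)=\inf vI$. By Theorem 3(1) and (2), $\lambda(V\otimes\Omega)=\theta$.

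Let $0\ne a\in M_K$. By (v), there is $\omega\in\Omega$ with $\lambda(V\omega)>\theta-va$. Then $\lambda((V\otimes\Omega)/V\omega)<va$, so $a$ kills every cyclic submodule of this quotient. Hence $a\Omega\subseteq O_L\omega$. By (5), every finite subset of $\Omega$ lies in some $a\Omega$. So $w(\Omega)\le1$. ∎

## 8. Examples

**Example 8.1 (degree $p^m$ with $g=w(\Omega)=m$).** Let $k$ be the algebraic closure of $\mathbb F_p(\xi_{ij}:1\le i\le m,\ j\ge1)$, where the $\xi_{ij}$ are indeterminates. In the algebraically closed Hahn field $k((t^{\mathbb Q}))$ put
$$C=k(t^\gamma:\gamma\in\mathbb Q),\qquad z_i=\sum_{j\ge1}\xi_{ij}t^{-1/j},\qquad L_0=C(z_1,\dots,z_m).$$

Let $\alpha$ be algebraic over $E_i=C(z_h:h\ne i)$. Then $\alpha$ is algebraic over $k_0((t^{\mathbb Q}))$, where $k_0$ is the algebraic closure of a field generated by all $\xi_{hj}$ with $h\ne i$ and finitely many $\xi_{ij}$. That Hahn field is algebraically closed, so it contains $\alpha$. Since some $\xi_{ij}\notin k_0$, we get $v(z_i-\alpha)<0$. In particular the $z_i$ are algebraically independent over $C$.

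Let $\sigma_i$ be the $E_i$-automorphism $z_i\mapsto z_i+t$ of $L_0$. Factoring $b\in L_0^\times$ over the algebraic closure of $E_i$ gives
$$\sigma_ib/b=\prod_\alpha\bigl(1+t/(z_i-\alpha)\bigr)^{\pm1},\qquad\text{so}\qquad v(\sigma_ib/b-1)>1.$$
Thus $G=\langle\sigma_1,\dots,\sigma_m\rangle\cong(\mathbb Z/p)^m$ preserves $v$. The henselization $L|K$ of $L_0|L_0^G$ is Galois with group $G$. It is immediate because $C\subseteq K$.

The unit $b_{ij}=t^{1/j}\bigl(z_i-\sum_{l<j}\xi_{il}t^{-1/l}\bigr)$ is fixed by $\sigma_h$ for $h\ne i$, and $\sigma_ib_{ij}-b_{ij}=t^{1+1/j}$. Hence $J_\sigma=t\mathfrak m$ for all $\sigma\ne1$. Likewise, all steps of the tower $K_j=K(z_1,\dots,z_j)$ have ideal $t\mathfrak m$.

The elements $b_{ij}$ also show that $db\mapsto(\sigma_ib-b)_i$ maps $\Omega$ onto $(tM_L/t^2M_L)^m$. With Theorem 3(1) this gives $w(\Omega)=m$, and Theorem 5 gives $g=m$. Moreover
$$T=t^{m(p-1)}\mathfrak m,\qquad\prod_{\sigma\ne1}J_\sigma=t^{p^m-1}\mathfrak m.$$
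For $m\ge2$, all five conditions of Theorem 6 fail.

**Example 8.2 (one trace does not suffice in rank two).** Let $k'|k$ now denote the extension of Example 8.1 with $m=1$. Give $k'((y^{\mathbb Z[1/p]}))$ the composite $v$ of the $y$-adic valuation with the valuation of $k'$. Inside it, let $K$ and $F$ be the henselizations of $k(y^{1/p^\infty})$ and $k'(y^{1/p^\infty})$. Let $P_H$ be the prime ideal of the $y$-adic coarsening. The subgroup $H$ is strongly convex. The extension $F|K$ is an immediate Galois extension of degree $p$, with non-idempotent ideal $I_1=tM_{k'}V\supsetneq P_H$.

Abhyankar's series $\vartheta=\sum_{i\ge1}y^{-1/p^i}$ satisfies $\vartheta^p-\vartheta=y^{-1}$. The series with finitely many terms below each bound form a henselian field containing $F$. So the $y$-adic values of $\vartheta-c$, for $c\in F$, are negative with supremum $0$. Thus $L=F(\vartheta)$ is immediate of degree $p$ over $F$. Its ramification ideal has value set $-v(\vartheta-F)$ by [CKR, Theorem 2.8], so $I_2=P_H$.

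Theorem 3 gives $T=I_1^{p-1}P_H=P_H$, and so $\operatorname{Tr}_{L|K}(M_L)=P_H\cap K$. However $V\otimes\Omega\cong I_1/I_1^p\ne0$.

**Example 8.3 (uniserial but not pure).** Let $K$ be the maximal tame extension of the henselization of $\mathbb F_p(t^{1/p^\infty})$. Its finite extensions are immediate. They are also perfect, so $\Omega=0$ and all nonzero $J_\sigma$ equal $\mathfrak m$. The field $K$ has the Artin–Schreier extension given by $Z^p-Z-1/t$. By Artin–Schreier–Witt theory it therefore has a cyclic extension $L$ of degree $p^2$.

Suppose $L|K$ were pure with generator $x$. Then $J_\sigma=(\sigma x-x)U$ for a $V$-module $U\subseteq\bar K$ independent of $\sigma$. So all $\sigma x-x$ with $\sigma\neq 1$ have the same value, say $vc$ with $c\in K$. Sending $\sigma$ to the residue of $(\sigma x-x)/c$ would embed $\mathbb Z/p^2$ in the additive group of $Kv$, which is impossible.
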